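\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\title[A Cubic Formula and Twisted Bernoulli Shifts]{A Cubic Fourier Formula and the Classification of Twisted Bernoulli Shift Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{Z})}
\newcommand{\G}{\mathbb{Z}^2 \rtimes \mathrm{SL}(2,\mathbb{Z})}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Sako's conjugacy classification of the twisted Bernoulli shift actions of $\G$, and of his description of their centralizers. One formula, cubic in the Fourier coefficients, shows that a conjugacy sends generators to multiples of generators, computes these multiples, and yields the condition on the twisting characters.
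\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the family of twisted Bernoulli shift actions of $\G$ on finite von Neumann algebras, introduced by H.~Sako \cite{Sa}. Such an action $\beta(H,\mu,\chi)$ depends on a countable abelian group $H$, a scalar $2$-cocycle $\mu$ and a character $\chi$. Sako proved that the conjugacies between two of these actions correspond to the group isomorphisms which respect $\chi^2$ and the cohomology class of $\mu$ \cite[Theorem 4.1]{Sa}. We give a simpler proof of this theorem in its full generality.

The original proof locates the image of a generator by comparing supports of Fourier series. Three further calculations then give its phase and the conditions on $\chi$ and $\mu$. For the converse, a linear map is defined with correction factors depending on an enumeration of $\Z^2$. Its multiplicativity, its $\SL$-equivariance and its $\Z^2$-equivariance are verified one after another.

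We first normalize the generators so that the group permutes them without any phase (Section \ref{definition}). The character $\chi$ then appears only in a relation between the three sides of a triangle. We compute the corresponding triple correlation for an \emph{arbitrary} equivariant family of operators, and find a cubic sum of Fourier coefficients (Lemma \ref{cubic}). For the image of a generator under a conjugacy this sum has modulus $1$, so by Bessel's inequality it has only one term. That term, for the two orientations of the triangle, gives both the phase and the condition on $\chi^2$. For the converse we take a tensor product of isomorphisms, and only one parity has to be checked. These arguments and the description of the centralizers are in Section \ref{classification}. We do not revisit the results of \cite{Sa} on outer conjugacy.

Several ingredients come from earlier work. The shear, the triangle $\{0,e_1,e_2\}$ and the sign used in the converse are taken from \cite{Sa}. Before that, Nicoara, Popa and Sasyk \cite{NPS}, inspired by Choda \cite{Ch}, had used parabolic matrices to distinguish actions. The cubic formula is modelled on the Fourier analysis of the Blum--Luby--Rubinfeld linearity test \cite{BLR} by Bellare, Coppersmith, H{\aa}stad, Kiwi and Sudan \cite{BCHKS}. Our normalizing factor is the usual Peierls phase of a constant magnetic field. When $\mu=1$ and $\chi=1$, the actions are quotients of generalized Bernoulli actions by compact groups, and they fall under the classification of Popa and Vaes \cite{PV}, which rests on cocycle superrigidity. No result of these papers is assumed below.

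\section{Preparations}
\subsection{Edges and shears}\label{edges}
The group $\Gamma=\G$ acts on $\Z^2$ by $(k,A)\cdot p=k+Ap$. Let $e_1,e_2$ be the standard basis of $\Z^2$, and let $\det(p,q)$ be the determinant with columns $p,q$. An \emph{edge} is an ordered pair $(p,q)$ of points of $\Z^2$ such that the entries of $q-p$ are coprime. The group $\Gamma$ acts transitively on the set $E$ of edges.

The matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ fixes the points of the line through $0$ and $e_1$, and all its other orbits in $\Z^2$ are infinite. By conjugation, for each edge $(p,q)$ we get an element of $\Gamma$ with the same property for the line through $p$ and $q$. We call it a \emph{shear along} $(p,q)$.

\subsection{Twisted group von Neumann algebras}
Let $H$ be a countable abelian group and let $\mu\colon H\times H\to\T$ be a normalized $2$-cocycle. The twisted group von Neumann algebra $L_\mu(H)$ is generated by unitaries $u_h$ $(h\in H)$ with $u_0=1$ and $u_gu_h=\mu(g,h)u_{g+h}$. They form an orthonormal basis for the inner product $\langle x,y\rangle=\tr(y^*x)$ of the canonical trace. We put $\mu^*\mu(g,h)=\overline{\mu(h,g)}\mu(g,h)$. Two cocycles $\mu_1,\mu_2$ are \emph{cohomologous} if there is a function $t\colon H\to\T$ with
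\begin{equation}\label{coboundary}
 \mu_1(g,h)\,t(g+h)=t(g)\,t(h)\,\mu_2(g,h),\quad g,h\in H.
\end{equation}
The following fact is standard (see \cite{OPT}).

\begin{lemma}\label{bicharacter}
The cocycles $\mu_1,\mu_2$ are cohomologous exactly when $\mu_1^*\mu_1=\mu_2^*\mu_2$.
\end{lemma}

\begin{proof}
The equality says that the cocycle $\nu=\mu_1\overline{\mu_2}$ is symmetric, which follows from \eqref{coboundary}. If $\nu$ is symmetric, then $L_\nu(H)$ is a commutative C$^*$-algebra. It has a character $\omega$, and $t(h)=\omega(u_h)$ satisfies \eqref{coboundary}.
\end{proof}

\section{Definition of the actions and their edge unitaries}\label{definition}
We recall the construction of \cite{Sa}. Fix $H$ and $\mu$ as above and a character $\chi$ of $H$. In the tracial tensor product $\bigotimes_{\Z^2}L_\mu(H)$, let $u_h(p)$ be the copy of $u_h$ at the site $p$. For a finitely supported function $\lambda\colon\Z^2\to H$, put $u(\lambda)=\prod_p u_{\lambda(p)}(p)$. These unitaries are orthonormal, and $u(\lambda)u(\lambda')=u(\lambda+\lambda') \bmod \T$.

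Let $\Lambda(H)$ be the group of those $\lambda$ with $\sum_p\lambda(p)=0$. The unitaries $u(\lambda)$ with $\lambda\in\Lambda(H)$ generate a von Neumann algebra $N=N(H,\mu)$. They form an orthonormal basis of $L^2(N)$, and Fourier expansions refer to this basis. The \emph{twisted Bernoulli shift action} $\beta=\beta(H,\mu,\chi)$ on $N$ is given by
\[
 \beta(\gamma)(u(\lambda))=\Bigl(\prod_{p}\chi(\lambda(p))^{\det(k,Ap)}\Bigr)\,u(\lambda\circ\gamma^{-1}),
 \quad \gamma=(k,A)\in\Gamma.
\]
Each $\beta(\gamma)$ applies a character in every tensor factor and then permutes the factors, so it is a trace preserving automorphism.

We define the \emph{edge unitaries} of $N$ by
\[
 x_h(p,q)=\chi(h)^{\det(p,q)}\,u_h(p)^*\,u_h(q),\quad h\in H,\ (p,q)\in E.
\]
Those belonging to a fixed edge are orthonormal.

\begin{lemma}\label{relations}
For every $\lambda\in\Lambda(H)$, the unitary $u(\lambda)$ is a product of edge unitaries modulo $\T$. The edge unitaries satisfy
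\begin{align}
 \beta(\gamma)(x_h(p,q))&=x_h(\gamma\cdot p,\gamma\cdot q),\label{covariance}\\
 x_g(p,q)\,x_h(p,q)&=\mu^*\mu(g,h)\,x_{g+h}(p,q),\label{product}\\
 x_h(0,q)\,x_h(q,r)&=\chi(h)^{\det(q,r)}\,x_h(0,r),\quad \{q,r\}=\{e_1,e_2\}.\label{triangle}
\end{align}
\end{lemma}

\begin{proof}
Since $\sum_q\lambda(q)=0$, we have $u(\lambda)=\prod_{q\ne0}u_{\lambda(q)}(0)^*u_{\lambda(q)}(q) \bmod\T$. Modulo $\T$, each factor is a telescoping product of edge unitaries along a path of unit steps from $0$ to $q$. Equation \eqref{covariance} follows from
\[
 \det(k+Ap,k+Aq)=\det(p,q)-\det(k,Ap)+\det(k,Aq).
\]
Equation \eqref{product} follows from $u_g^*u_h^*=\overline{\mu(h,g)}u_{g+h}^*$ and $u_gu_h=\mu(g,h)u_{g+h}$. In \eqref{triangle}, the two unitaries at the site $q$ cancel.
\end{proof}

In particular, the edge unitaries generate $N$, and \eqref{covariance} confirms that $\beta$ is an action.

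\section{Classification up to conjugacy}\label{classification}
Let $\beta_a=\beta(H_a,\mu_a,\chi_a)$ and $\beta_b=\beta(H_b,\mu_b,\chi_b)$ be twisted Bernoulli shift actions on $N_a=N(H_a,\mu_a)$ and $N_b=N(H_b,\mu_b)$. We keep the letters $u,x$ for the unitaries of the first triplet and use $v,y$ for those of the second. A \emph{conjugacy} is a $*$-isomorphism $\pi\colon N_a\to N_b$ with $\pi\circ\beta_a(\gamma)=\beta_b(\gamma)\circ\pi$ for all $\gamma\in\Gamma$. It is not assumed to preserve the trace.

\begin{theorem}[Sako]\label{thm1}
For every conjugacy $\pi\colon N_a\to N_b$ there is a group isomorphism $\phi=\phi_\pi\colon H_a\to H_b$ such that
\begin{enumerate}
\item $\pi(u(\lambda))=v(\phi\circ\lambda)\bmod\T$ for all $\lambda\in\Lambda(H_a)$,
\item $\mu_a$ is cohomologous to $\mu_b(\phi(\cdot),\phi(\cdot))$,
\item $\chi_a^2=(\chi_b\circ\phi)^2$.
\end{enumerate}
Conversely, for every group isomorphism $\phi\colon H_a\to H_b$ with $(2)$ and $(3)$ there is a conjugacy $\pi$ with $(1)$.
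\end{theorem}

The first half rests on the next lemma, which concerns a single action $\beta(H,\mu,\chi)$ on $N$. We call a map $f\colon E\to N$ \emph{equivariant} if $\beta(\gamma)(f(p,q))=f(\gamma\cdot p,\gamma\cdot q)$ for all $\gamma\in\Gamma$ and $(p,q)\in E$. By \eqref{covariance} and transitivity, the coefficients
\[
 \widehat f(h)=\langle f(p,q),x_h(p,q)\rangle,\quad h\in H,
\]
of such a map do not depend on the edge $(p,q)$.

\begin{lemma}[The cubic formula]\label{cubic}
If $f\colon E\to N$ is equivariant and $\{q,r\}=\{e_1,e_2\}$, then
\[
 \bigl\langle f(0,q)f(q,r),\,f(0,r)\bigr\rangle=\sum_{h\in H}\chi(h)^{\det(q,r)}\,|\widehat f(h)|^2\,\widehat f(h).
\]
\end{lemma}

\begin{proof}
The value of $f$ at an edge is fixed by a shear along that edge. Hence the moduli of its Fourier coefficients are constant on the orbits of the shear in $\Lambda(H)$, and by square summability they vanish on infinite orbits. If $\lambda$ has a finite orbit, then so has each point of its finite support. Thus only functions $\lambda$ supported on the line through the edge occur in the expansion.

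Now expand $f(0,q)$, $f(q,r)$ and $f(0,r)$, one at a time. This is legitimate because $\langle z_1z_2,z_3\rangle$ is separately $\|\cdot\|_2$-continuous in $z_1,z_2,z_3\in N$. A term $\langle u(\lambda_1)u(\lambda_2),u(\lambda_3)\rangle$ vanishes unless $\lambda_1+\lambda_2=\lambda_3$, so assume this equation. A point other than $0,q,r$ lies on at most one of the three lines, and hence all $\lambda_i$ vanish there. So each $\lambda_i$ is supported on the two ends of its edge. Having sum zero, it takes a value $-h_i$ at the first end and $h_i$ at the second. Evaluating $\lambda_1+\lambda_2=\lambda_3$ at $q$ and $r$ gives $h_1=h_2=h_3$. What remains of the expansion is therefore
\[
 \sum_{h\in H}\bigl\langle \widehat f(h)x_h(0,q)\cdot\widehat f(h)x_h(q,r),\ \widehat f(h)x_h(0,r)\bigr\rangle,
\]
and \eqref{triangle} gives the formula.
\end{proof}

\begin{proof}[Proof of the first half of Theorem \ref{thm1}]
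Fix $h\in H_a$. The map $f(p,q)=\pi(x_h(p,q))$ is equivariant for $\beta_b$ and has unitary values. By \eqref{triangle}, it satisfies $f(0,q)f(q,r)=\chi_a(h)^{\det(q,r)}f(0,r)$ for $\{q,r\}=\{e_1,e_2\}$. Lemma \ref{cubic}, for the two orderings of $e_1,e_2$, gives
\begin{equation}\label{master}
 \chi_a(h)^{\pm1}=\sum_{g\in H_b}\chi_b(g)^{\pm1}\,|\widehat f(g)|^2\,\widehat f(g).
\end{equation}
Together with Bessel's inequality, this yields
\[
 1\le\sum_{g}|\widehat f(g)|^3\le\sum_{g}|\widehat f(g)|^2\le1 .
\]
So $\widehat f$ is non-zero at exactly one point $\phi(h)\in H_b$, and its value $c(h)$ there has modulus $1$. The unit vector $f(p,q)$ thus equals $c(h)y_{\phi(h)}(p,q)$. Equation \eqref{master} now reads $\chi_a(h)^{\pm1}=\chi_b(\phi(h))^{\pm1}c(h)$. The quotient of these two equations is condition $(3)$, and the first of them gives
\begin{equation}\label{explicit}
 \pi(x_h(p,q))=c(h)\,y_{\phi(h)}(p,q),\qquad c(h)=\chi_a(h)\,\overline{\chi_b(\phi(h))}.
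\end{equation}

The same argument for $\pi^{-1}$ provides an inverse of the map $\phi$. Applying $\pi$ to \eqref{product}, we get for $g,h\in H_a$
\[
 c(g)c(h)\,\mu_b^*\mu_b(\phi(g),\phi(h))\,y_{\phi(g)+\phi(h)}(p,q)
 =c(g+h)\,\mu_a^*\mu_a(g,h)\,y_{\phi(g+h)}(p,q).
\]
By orthogonality $\phi$ is additive. Then $c$ is a character by \eqref{explicit}, so it cancels, and $(2)$ follows from Lemma \ref{bicharacter}. Finally, $(1)$ follows from \eqref{explicit}, since $u(\lambda)$ is a product of edge unitaries modulo $\T$.
\end{proof}

\begin{proof}[Proof of the second half of Theorem \ref{thm1}]
By $(2)$, there is a function $t$ satisfying \eqref{coboundary} for $\mu_1=\mu_a$ and $\mu_2=\mu_b(\phi(\cdot),\phi(\cdot))$. By $(3)$, the character $c=\chi_a\,\overline{\chi_b\circ\phi}$ takes values in $\{1,-1\}$. Put $s(p)=0$ for $p\in2\Z^2$ and $s(p)=1$ otherwise. For each site $p$, the assignment
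\[
 \theta_p(u_h)=c(h)^{s(p)}\,t(h)\,v_{\phi(h)}
\]
respects products and maps an orthonormal basis onto an orthonormal basis. So it defines a trace preserving $*$-isomorphism $\theta_p\colon L_{\mu_a}(H_a)\to L_{\mu_b}(H_b)$. The tensor product $\bigotimes_p\theta_p$ sends $u(\lambda)$ into $\T v(\phi\circ\lambda)$, and therefore restricts to a $*$-isomorphism $\pi\colon N_a\to N_b$ with $(1)$. On an edge unitary the factor $t(h)$ cancels:
\[
 \pi(x_h(p,q))=c(h)^{\det(p,q)-s(p)+s(q)}\,y_{\phi(h)}(p,q).
\]
The exponent is odd. Indeed, the ends of an edge are distinct modulo $2$. If one of them is zero modulo $2$, then $\det(p,q)$ is even and $s(p)\neq s(q)$. Otherwise they form a basis of $(\Z/2\Z)^2$, so $\det(p,q)$ is odd and $s(p)=s(q)$.

Thus \eqref{explicit} holds on every edge. By \eqref{covariance}, the maps $\pi\circ\beta_a(\gamma)$ and $\beta_b(\gamma)\circ\pi$ agree on the edge unitaries, and hence on $N_a$.
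\end{proof}

\begin{remark}\label{uniqueness}
Condition $(1)$ determines $\phi$ from $\pi$. Since a $*$-isomorphism of von Neumann algebras is normal, \eqref{explicit} determines $\pi$ from $\phi$, and $(1)$ shows that every conjugacy preserves the trace.
\end{remark}

Formula \eqref{explicit} also gives the description of the centralizers in \cite[Theorem 4.4]{Sa}. For $\beta=\beta(H,\mu,\chi)$, let $\Aut(N,\beta)$ be the group of automorphisms of $N=N(H,\mu)$ commuting with $\beta$. It carries the topology of pointwise strong convergence, or equivalently of pointwise $\|\cdot\|_2$-convergence. Let $\Aut(H,\mu^*\mu,\chi^2)$ be the group of automorphisms of the discrete group $H$ which preserve $\mu^*\mu$ and $\chi^2$, with the topology of pointwise convergence.

\begin{theorem}[Sako]\label{thm2}
The correspondence $\pi\mapsto\phi_\pi$ is an isomorphism of topological groups
\[
 \Aut(N,\beta)\cong\Aut(H,\mu^*\mu,\chi^2).
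\]
\end{theorem}

\begin{proof}
It is a bijection by Theorem \ref{thm1}, Remark \ref{uniqueness} and Lemma \ref{bicharacter}, and a homomorphism by condition $(1)$. For $\pi,\pi'\in\Aut(N,\beta)$, formula \eqref{explicit} gives
\[
 \|\pi(x_h(p,q))-\pi'(x_h(p,q))\|_2=
 \begin{cases}
  0&\text{if }\phi_\pi(h)=\phi_{\pi'}(h),\\
  \sqrt2&\text{otherwise.}
 \end{cases}
\]
Pointwise $\|\cdot\|_2$-convergence of trace preserving automorphisms can be tested on a generating set of unitaries. So the bijection is a homeomorphism.
\end{proof}

\begin{thebibliography}{BCHKS}

\bibitem[BCHKS]{BCHKS}
M.~Bellare, D.~Coppersmith, J.~H{\aa}stad, M.~Kiwi and M.~Sudan,
\emph{Linearity testing in characteristic two},
IEEE Trans. Inform. Theory \textbf{42} (1996), 1781--1795.

\bibitem[BLR]{BLR}
M.~Blum, M.~Luby and R.~Rubinfeld,
\emph{Self-testing/correcting with applications to numerical problems},
J. Comput. System Sci. \textbf{47} (1993), 549--595.

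\bibitem[Ch]{Ch}
M.~Choda,
\emph{A continuum of non-conjugate property T actions of $\mathrm{SL}(n,\Z)$ on the hyperfinite $\mathrm{II}_1$-factor},
Math. Japon. \textbf{30} (1985), 133--150.

\bibitem[NPS]{NPS}
R.~Nicoara, S.~Popa and R.~Sasyk,
\emph{On $\mathrm{II}_1$ factors arising from $2$-cocycles of $w$-rigid groups},
J. Funct. Anal. \textbf{242} (2007), 230--246.

\bibitem[OPT]{OPT}
D.~Olesen, G.~K.~Pedersen and M.~Takesaki,
\emph{Ergodic actions of compact abelian groups},
J. Operator Theory \textbf{3} (1980), 237--269.

\bibitem[PV]{PV}
S.~Popa and S.~Vaes,
\emph{Strong rigidity of generalized Bernoulli actions and computations of their symmetry groups},
Adv. Math. \textbf{217} (2008), 833--872.

\bibitem[Sa]{Sa}
H.~Sako,
\emph{Concrete classification and centralizers of certain $\G$-actions},
J. Math. Soc. Japan \textbf{62} (2010), 135--166. Theorem numbers refer to arXiv:0704.1533.

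\end{thebibliography}

\end{document}
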